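\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Renewal Theorem\\
for Markov Chains with Asymptotically Zero Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Denisov, Korshunov and Wachtel on the
renewal measure of a transient Markov chain whose drift behaves like $\mu/x$,
under their original assumptions. One elementary identity, a discrete Tanaka
formula, gives the mean sum of the overshoots of the chain over a single high
level. Integration over the level then gives the mean time spent in an
interval. No auxiliary chain, coupling or limit theorem is needed.

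The same argument covers the critical drift and drifts that vanish more slowly
than $1/x$. For asymptotically homogeneous chains it also yields the local
renewal theorem, with one of the original assumptions removed.
\end{abstract}

\section{Introduction}

Let $X_n$, $n\ge0$, be a time homogeneous Markov chain on a Borel subset of
$\R$, with an arbitrary initial distribution. We write $\xi(y)$ for its jump
from the state $y$, and
\[
m_i^{[s]}(y):=\E\{\xi^i(y);\ |\xi(y)|\le s\}
\]
for the truncated moments of that jump. Our subject is the behaviour at
infinity of the renewal measure
\[
H(B):=\sum_{n=0}^\infty\P\{X_n\in B\}.
\]

For a random walk with positive mean this behaviour is described by Blackwell's
theorem, see \cite[Ch.~XI]{Feller}. Korshunov \cite{K2008} extended that theorem
to chains with asymptotically positive drift which are \emph{asymptotically
homogeneous}, meaning that
\begin{equation}\label{hom}
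\xi(y)\Rightarrow\xi\quad\mbox{as }y\to\infty
\end{equation}
for some random variable $\xi$. Chains whose drift tends to zero go back to
Lamperti \cite{Lamp60}. For a drift of order $1/x$, Denisov, Korshunov and
Wachtel \cite{DKW2013} deduced the asymptotics of $H(0,x]$ from the weak
convergence of $X_n^2/n$. In \cite{DKW} they found the asymptotics of
$H(x,x+h(x)]$ for arbitrarily slowly growing $h(x)$; see also their monograph
\cite{book}. We know of no other method that reaches this generality.

The proof in \cite{DKW} attaches to the interval $(x,x+h]$ two piecewise
defined test functions, one for each bound. Their drifts are estimated zone by
zone, and the errors at the ends of the interval are bounded afterwards. All
this is done for a chain with truncated jumps, and two coupling lemmas transfer
the result to the original chain.

We work with a single level instead of an interval. One test function then
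suffices, and one identity for its increments gives both bounds. The chain is
never modified, because the mean number of its long jumps satisfies an
inequality of the form $Q\le(1+Q)/2$. The interval appears only in the last
step, which is an application of Fubini's theorem.

\subsection{Main results on renewal measure}

We always assume that
\begin{equation}\label{irr}
\limsup_{n\to\infty}X_n=\infty\quad\mbox{a.s.}
\end{equation}
Throughout, $p$ is a non-negative decreasing function integrable at infinity,
and $\widehat\xi$ is a non-negative random variable with
$\E\widehat\xi^2<\infty$. Monotonicity is meant in the weak sense. The first
three statements are Theorems 1--3 of \cite{DKW}, in the numbering of the arXiv
version. The main one is the following.

\begin{theorem}\label{thm:regular}
Suppose that, for an increasing function $s(y)=o(y)$,
\[
m_1^{[s(y)]}(y)\sim\mu/y,\qquad m_2^{[s(y)]}(y)\to b\in(0,\infty)
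\quad\mbox{as }y\to\infty,
\]
where $\mu>b/2$. Suppose also that $\P\{|\xi(y)|\ge s(y)\}\le p(y)/y$ for large
$y$ and
\begin{equation}\label{maj}
|\xi(y)|\I\{|\xi(y)|\le s(y)\}\le_{\rm st}\widehat\xi\quad\mbox{for all }y\ge0.
\end{equation}
If $h(x)\to\infty$ and $h(x)=o(x)$, then
\[
H(x,x+h(x)]\sim\frac{2}{2\mu-b}\,xh(x)\quad\mbox{as }x\to\infty.
\]
\end{theorem}

The second concerns the boundary case $\mu=b/2$. Put $l_0(y):=y$ and
$l_j(y):=y\log y\cdots\log_{(j)}y$, where $\log_{(j)}$ is the $j$th iterate of
the logarithm.

\begin{theorem}\label{thm:critical}
Suppose that, for an increasing function $s(y)=o(y)$, an integer $m\ge1$ and
some $\gamma,\varepsilon>0$, the condition \eqref{maj} holds,
$m_2^{[s(y)]}(y)\to b\in(0,\infty)$, and
\begin{eqnarray*}
\frac{2m_1^{[s(y)]}(y)}{m_2^{[s(y)]}(y)}
&=&\frac1{l_0(y)}+\ldots+\frac1{l_{m-1}(y)}+\frac{\gamma+1+o(1)}{l_m(y)},\\
\P\{|\xi(y)|>s(y)\}&=&o\bigl(1/(y^2\log^{2+\varepsilon}y)\bigr),\\
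\E\{|\xi(y)|^3;\ |\xi(y)|\le s(y)\}&=&o(y/\log^{1+\varepsilon}y).
\end{eqnarray*}
If $h(x)\to\infty$ and $h(x)=o(x)$, then
\[
H(x,x+h(x)]\sim\frac{2}{b\gamma}\,l_m(x)h(x)\quad\mbox{as }x\to\infty.
\]
\end{theorem}

The third concerns drifts much larger than $1/y$.

\begin{theorem}\label{thm:weibull}
Let $v$ be decreasing, with $yv(y)\to\infty$ and $v'(y)=o(v^2(y))$. Suppose
that, for an increasing function $s(y)=o(1/v(y))$,
\[
m_1^{[s(y)]}(y)\sim v(y),\qquad m_2^{[s(y)]}(y)\to b\in(0,\infty)
\quad\mbox{as }y\to\infty,
\]
and that, for all $y\ge0$,
\[
\P\{|\xi(y)|\ge s(y)\}\le p(y)v(y),\qquad
|\xi(y)|\I\{|\xi(y)|<s(y)\}\le_{\rm st}\widehat\xi.
\]
If $h(x)\to\infty$ and $h(x)=o(1/v(x))$, then
$H(x,x+h(x)]\sim h(x)/v(x)$ as $x\to\infty$.
\end{theorem}

All three conclusions read $H(x,x+h]\sim2g(x)h/b$, where, respectively,
\begin{equation}\label{g}
g(x)=\frac{bx}{2\mu-b},\qquad g(x)=\frac{l_m(x)}{\gamma},\qquad
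g(x)=\frac{b}{2v(x)}.
\end{equation}
Under \eqref{hom} the interval need not grow.

\begin{theorem}\label{thm:local}
Assume \eqref{hom} and the conditions of one of
Theorems \ref{thm:regular}--\ref{thm:weibull}. If $\xi$ is non-lattice, then
$H(x,x+h]\sim2g(x)h/b$ for each fixed $h>0$. If the chain lives on $\Z$ and
$\Z$ is the minimal lattice for $\xi$, then $H\{j\}\sim2g(j)/b$ as $j\to\infty$.
\end{theorem}

This contains Corollaries 5--7 of \cite{DKW}, which require in addition an
integrable majorant for the untruncated jumps. There they are derived from a
general transfer result, \cite[Theorem 4]{DKW}, which we neither use nor
reprove.

The whole proof of Theorem \ref{thm:regular} consists of
Section \ref{sec:over} and the first paragraph of Section \ref{sec:proofs}.
The only external result in the paper is the Choquet--Deny theorem, which is
used for Theorem \ref{thm:local} alone.

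\subsection{Diffusion process}

The following computation motivates the proof but is not used in it. Let a
diffusion $X_t$ with variance coefficient $b$ tend to infinity, and let
$U\downarrow0$ be such that $U(X_t)$ is a local martingale. Put $g=-U/U'$. The
function $(1-U(y)/U(x))^+$ increases from $0$ to $1$ and is harmonic except at
$y=x$, where its slope jumps by $1/g(x)$. By Tanaka's formula, the mean total
local time at a level $x>X_0$ equals $2g(x)$. By the occupation times formula,
$H(dx)=2g(x)dx/b$. For both formulae see \cite[Ch.~VI]{RY}.

In discrete time the r\^ole of local time is played by the sum of the
overshoots over a level. This is well known: see Perkins \cite{Perkins} and
Mijatovi\'c and Vysotsky \cite{MV} for random walks, and \cite[Section 2]{LOPS}
for the pathwise identities behind \eqref{K} and \eqref{tanaka} below.
Integrating an overshoot over the level is also the device of Lorden
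\cite{Lorden}. Sub- and supermartingales made from powers of the chain are due
to Lamperti \cite{Lamp60}. From \cite{DKW} we take the idea of summing the
drift of a bounded function modelled on the Green function of a diffusion; our
test function is essentially the normalised limit of theirs as $h\downarrow0$.
What we add is the observation that this limit can be applied to the chain
directly, which gives Proposition \ref{prop:L}, and the treatment of long jumps
in Lemma \ref{lem:bound}.

\section{Overshoots and renewal measure on growing intervals}\label{sec:over}

Let $s(y)=o(y)$ be increasing. Call a jump from $y$ \emph{short} if $y\ge0$ and
$|\xi(y)|\le s(y)$, and \emph{long} otherwise. Put
\[
\eta(y):=\xi(y)\I\{\mbox{the jump is short}\},\qquad
q(y):=\P\{\mbox{the jump from $y$ is long}\}.
\]
In this section we assume \eqref{irr} and
\begin{equation}\label{eta}
\E\eta(y)\ge0\mbox{ for large }y,\qquad \E\eta^2(y)\to b>0,\qquad
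|\eta(y)|\le_{\rm st}\widehat\xi.
\end{equation}
We also fix a positive continuous function $g$ on $\R$, put
$U(y):=\exp\{-\int_0^y dz/g(z)\}$, and assume the following.
\begin{enumerate}
\item[(a)] As $y\to\infty$, we have $U(y)\to0$, $s(y)=o(g(y))$, and
$g(y+t)\sim g(y)$ uniformly for $|t|\le s(y)$.
\item[(b)] $q(y)\le p(y)/g(y)$ for large $y$.
\item[(c)] For each positive $\theta\ne1$, the difference
$U^\theta(y)-\E U^\theta(y+\eta(y))$ has the sign of $1-\theta$ for large $y$.
\end{enumerate}
For Theorem \ref{thm:regular}, $g$ is linear and $U$ is a power function at
infinity.

A step from $y$ to $z$ \emph{crosses} the level $x$ if exactly one of $y$ and
$z$ exceeds $x$. Its \emph{overshoot} over $x$ is $|z-x|$ in that case, and
zero otherwise. The mean overshoot of the step from $y$ to $y+\eta(y)$ is thus
\[
K(y,x):=\begin{cases}\E(y+\eta(y)-x)^+,&y\le x,\\
\E(x-y-\eta(y))^+,&y>x.\end{cases}
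\]
As a function of the level, the overshoot is a triangle of area $(z-y)^2/2$.
Together with \eqref{eta} this gives
\begin{equation}\label{K}
\int_\R K(y,x)dx=\frac12\E\eta^2(y),\qquad
K(y,y+t)\le\widehat k(t):=\E(\widehat\xi-|t|)^+,
\end{equation}
where $\int_\R\widehat k(t)dt=\E\widehat\xi^2<\infty$.

Let $H_n:=\sum_{j<n}\P\{X_j\in\cdot\}$ and
\[
\nu_n(dy):=\frac{H_n(dy)}{g(y)},\quad
L_n(x):=\int_\R K(y,x)\nu_n(dy),\quad
Q_n(x):=\int_{(x,\infty)}q(y)H_n(dy).
\]
Their increasing limits as $n\to\infty$ are denoted by $\nu$, $L$ and $Q$. So
$Q(x)$ is the mean number of long jumps that start above $x$. Let $J(x)$ be the
mean number of long jumps that end above $x$.

\subsection{Tanaka's formula}

For a fixed $\theta>0$, our test function is
\[
f_x(y):=\bigl(1-U^\theta(y)/U^\theta(x)\bigr)^+.
\]
It vanishes for $y\le x$ and increases to $1$ as $y\to\infty$.

\begin{lemma}\label{lem:tanaka}
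As $x\to\infty$, uniformly in $n$,
\begin{align}
(\theta+o(1))L_n(x)&\le1+Q_n(x)&&\mbox{if }\theta<1,\label{up}\\
(\theta+o(1))L_n(x)&\ge\E f_x(X_n)-\P\{X_0>x\}-J(x)&&\mbox{if }\theta>1.
\label{low}
\end{align}
\end{lemma}

\begin{proof}
Checking the four possible positions of $y$ and $z$ relative to $x$, we see that
\begin{equation}\label{tanaka}
f_x(z)-f_x(y)=\frac{U^\theta(y)-U^\theta(z)}{U^\theta(x)}\I\{y>x\}
+\Bigl|1-\frac{U^\theta(z)}{U^\theta(x)}\Bigr|\I\{y\wedge z\le x<y\vee z\}.
\end{equation}
Suppose that a short jump from $y$ to $z$ crosses $x$. Then both $x$ and $z$
lie within distance $s(y)$ of $y$. In particular, $y\to\infty$ when
$x\to\infty$. So, by (a), uniformly over all such jumps,
\[
\Bigl|1-\frac{U^\theta(z)}{U^\theta(x)}\Bigr|
=\Bigl|1-\exp\Bigl\{-\theta\int_x^z\frac{du}{g(u)}\Bigr\}\Bigr|
=(\theta+o(1))\frac{|z-x|}{g(y)}\quad\mbox{as }x\to\infty.
\]
Take expectations in \eqref{tanaka} with $z=y+\eta(y)$, and add the
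contribution of long jumps. Uniformly in $y$,
\begin{eqnarray*}
\E f_x(y+\xi(y))-f_x(y)&=&
\frac{U^\theta(y)-\E U^\theta(y+\eta(y))}{U^\theta(x)}\I\{y>x\}
+(\theta+o(1))\frac{K(y,x)}{g(y)}\\
&&{}+\E\{f_x(y+\xi(y))-f_x(y);\ \mbox{the jump is long}\}.
\end{eqnarray*}
Now integrate against $H_n(dy)$. The left hand side telescopes to
$\E f_x(X_n)-\E f_x(X_0)$. By (c), the first term on the right is non-negative
if $\theta<1$ and non-positive if $\theta>1$, once $x$ is large. Since
$0\le f_x(y)\le\I\{y>x\}$, the integral of the last term lies between $-Q_n(x)$
and $J(x)$. Both inequalities follow.
\end{proof}

\subsection{Long jumps and transience}

\begin{lemma}\label{lem:bound}
There are $a,\delta>0$ such that $\nu(x,x+\delta]\le6/\delta$ for all $x\ge a$.
Moreover, $X_n\to\infty$ a.s., and $Q(x)\to0$ and $J(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Choose $A>0$ with $\E\{\widehat\xi^2;\widehat\xi>A\}\le b/4$ and put
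$\delta:=b/(8A)$. By \eqref{eta}, for large $y$,
\[
\E\eta^+(y)\ge\frac12\E|\eta(y)|
\ge\frac1{2A}\E\{\eta^2(y);\ |\eta(y)|\le A\}\ge2\delta,
\]
so that $K(y,z)\ge\delta$ for $y\le z\le y+\delta$. Combine this with
\eqref{up} for $\theta=1/2$. If $a$ is large enough, then
\begin{equation}\label{apriori}
\delta\nu_n(x,x+\delta]\le L_n(x+\delta)\le3(1+Q_n(a))
\quad\mbox{for all }x\ge a\mbox{ and all }n.
\end{equation}
Hence, by (b) and the monotonicity of $p$,
\[
Q_n(a)\le\sum_{j=0}^\infty p(a+j\delta)\,\nu_n(a+j\delta,a+(j+1)\delta]
\le(1+Q_n(a))\frac3{\delta^2}\int_{a-\delta}^\infty p(y)dy.
\]
Fix $a$ so large that also $3\delta^{-2}\int_{a-\delta}^\infty p(y)dy\le1/2$ and
$s(y)\le y/2$ for $y\ge a$. Then $Q_n(a)\le(1+Q_n(a))/2$. As $Q_n(a)\le n$ is
finite, we get $Q_n(a)\le1$. Thus $Q(a)\le1$, and \eqref{apriori} gives the
bound on $\nu$.

A jump that crosses a level $x\ge a$ downwards either is long or starts in
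$(x,2x]$. The mean number of such jumps is therefore at most
$Q(a)+H(x,2x]<\infty$. In view of \eqref{irr}, this implies $X_n\to\infty$ a.s.
Upward and downward crossings alternate, so the mean number of upward crossings
of $a$ is finite too. A long jump that ends above $a$ either starts above $a$
or is such a crossing, whence $J(a)<\infty$. Finally, $Q(x)$ and $J(x)$ tend to
zero because they are tails of finite measures on $(a,\infty)$.
\end{proof}

\begin{proposition}\label{prop:L}
$L(x)\to1$ as $x\to\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bound}, $\E f_x(X_n)\to1$ as $n\to\infty$, and
$Q(x),J(x)\to0$. In \eqref{up} and \eqref{low} let first $n\to\infty$, then
$x\to\infty$, and then $\theta\to1$.
\end{proof}

\subsection{Integration over the level}

Short jumps from $(-\infty,a]$ do not cross levels above $a+s(a)$. So from now
on we restrict $\nu$ to $(a,\infty)$, which does not change $L(x)$ for large
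$x$. By Lemma \ref{lem:bound}, there is then a constant $C$ such that
\begin{equation}\label{nu}
\nu(I)\le C(1+|I|)\quad\mbox{for every interval $I$ of length }|I|.
\end{equation}

\begin{proposition}\label{prop:nu}
If $x\to\infty$ and $h\to\infty$, then $\nu(x,x+h]\sim2h/b$. Consequently,
$H(x,x+h]\sim2g(x)h/b$ provided $g(y)\sim g(x)$ uniformly for $y\in(x,x+h]$.
\end{proposition}

\begin{proof}
Let $I=(x,x+h]$. By \eqref{K} and Fubini's theorem,
\[
\int_IL(z)dz-\frac12\int_I\E\eta^2(y)\nu(dy)
=\int_\R dt\int_\R K(y,y+t)\bigl(\I\{y+t\in I\}-\I\{y\in I\}\bigr)\nu(dy).
\]
The two indicators differ only for $y$ in two intervals of length
$|t|\wedge h$. By \eqref{K} and \eqref{nu}, the right hand side is bounded in
absolute value by
\[
2C\int_\R\widehat k(t)(1+|t|\wedge h)dt,
\]
which is $o(h)$ by dominated convergence. On the left, the first term is
$(1+o(1))h$ by Proposition \ref{prop:L}, and the second is $(b/2+o(1))\nu(I)$.
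\end{proof}

\section{Proofs of Theorems \ref{thm:regular}, \ref{thm:critical}
and \ref{thm:weibull}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\kappa:=2\mu/b-1>0$ and $g(y):=(y\vee1)/\kappa$. Then $U(y)$ is a constant
multiple of $y^{-\kappa}$ for $y\ge1$. The conditions \eqref{eta}, (a) and (b)
are immediate, the last with $p/\kappa$ in place of $p$. Put $c:=\theta\kappa$.
Since $|\eta(y)|\le s(y)=o(y)$, Taylor's formula gives
\[
\E\Bigl(1+\frac{\eta(y)}y\Bigr)^{-c}-1
=-\frac{c\,\E\eta(y)}y+\frac{c(c+1)+o(1)}{2y^2}\E\eta^2(y)
=\frac{bc(c-\kappa)+o(1)}{2y^2}.
\]
This eventually has the sign of $\theta-1$, which is (c).
Proposition \ref{prop:nu} completes the proof.
\end{proof}

For the other two theorems, define $g$ by \eqref{g} on a half-line
$[y_0,\infty)$ with $y_0$ large, and extend it by a constant to the left. The
function $V:=U^\theta$ satisfies $V'=-\theta V/g$ and
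$V''=\theta(\theta+g')V/g^2$. Therefore
\[
\E V(y+\eta(y))-V(y)=\frac{\theta V(y)\E\eta^2(y)}{2g^2(y)}
\Bigl(\theta+g'(y)-g(y)\frac{2\E\eta(y)}{\E\eta^2(y)}\Bigr)+\rho(y),
\]
where $\rho(y)$ is the mean remainder of the second order Taylor expansion. So
(c) holds whenever
\begin{equation}\label{crit}
\frac{2\E\eta(y)}{\E\eta^2(y)}=\frac{g'(y)+1+o(1)}{g(y)}
\qquad\mbox{and}\qquad\rho(y)=o\Bigl(\frac{V(y)}{g^2(y)}\Bigr).
\end{equation}
Note also that (a) implies $V(y+t)\sim V(y)$ uniformly for $|t|\le s(y)$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Here $g=l_m/\gamma$ is regularly varying, $y=o(g(y))$, and
$g(y)=o(y\log^{1+\varepsilon/2}y)$. For large $y$, $U(y)$ is a constant
multiple of $(\log_{(m)}y)^{-\gamma}$. So \eqref{eta}, (a) and (b) hold, the
last with $p(y)=1/(y\log^{1+\varepsilon/2}y)$. Since
$g'/g=1/l_0+\ldots+1/l_m$, the first relation in \eqref{crit} is exactly the
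assumption on the drift. Further, $g'=O(g/y)$ and $g''=O(g/y^2)$, so
\[
V'''=\theta V\Bigl(\frac{g''}{g^2}-\frac{(\theta+g')(\theta+2g')}{g^3}\Bigr)
=O\Bigl(\frac V{gy^2}\Bigr).
\]
By assumption $\E|\eta(y)|^3=o(y^2/g(y))$, and the second relation in
\eqref{crit} follows. It remains to apply Proposition \ref{prop:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weibull}]
Here $g=b/(2v)$ and $g'\to0$. Hence $g(y)=o(y)$, and $g(y+t)\sim g(y)$ whenever
$t=o(g(y))$. This gives $s(y)=o(y)$ and (a).

The majorant is now assumed only on the event $|\xi(y)|<s(y)$, so we count
jumps of size exactly $s(y)$ as long. Nothing in Section \ref{sec:over} depends
on this convention. The first two truncated moments change by at most
$spv=o(v)$ and $s^2pv=o(1)$, because a decreasing integrable $p$ is $o(1/y)$.
So \eqref{eta}, (b) with $bp/2$ in place of $p$, and the first relation in
\eqref{crit} all hold. The second relation holds because
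$V''(y+t)\sim\theta^2V(y)/g^2(y)$ uniformly for $|t|\le s(y)$. Again
Proposition \ref{prop:nu} applies.
\end{proof}

\section{Proof of local renewal theorem}

As in \cite[Ch.~XI]{Feller}, \cite{K2008} and \cite{DKW}, we identify the limit
points of the shifted renewal measure with the help of the following theorem of
Choquet and Deny \cite{CD}. In our case Proposition \ref{prop:L} supplies both
the convolution equation and the constant.

\begin{proposition}\label{prop:CD}
Let $F$ be a probability distribution whose support generates the closed
subgroup $G$ of $\R$, where $G=\R$ or $G=\Z$. If a measure $\lambda$ on $G$
satisfies $\lambda*F=\lambda$ and $\sup_x\lambda[x,x+1]<\infty$, then $\lambda$
is a multiple of the Lebesgue or the counting measure, respectively.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\liminf s^2(y)\ge b$, so $g(y)\to\infty$ by (a). Thus in all three
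cases $q(y)\to0$ and $\E\eta(y)\to0$. Hence $\eta(y)\Rightarrow\xi$, and
\eqref{eta} gives $\E\xi=0$ and $\E\xi^2=b$. Let $F$ be the distribution of
$\xi$, and let
\[
k(t):=\frac{\E|t-\xi|-|t|}2=
\begin{cases}\E(\xi-t)^+,&t\ge0,\\ \E(t-\xi)^+,&t<0.\end{cases}
\]
This function is continuous, $k\le\widehat k$, $\int_\R k(t)dt=b/2$, and
$k''=F-\delta_0$ in the sense of distributions. By dominated convergence,
\begin{equation}\label{Kk}
\sup_t|K(y,y+t)-k(t)|\le\int_\R|\P\{\eta(y)>u\}-\P\{\xi>u\}|du\to0
\quad\mbox{as }y\to\infty.
\end{equation}

By \eqref{nu}, the measures $\nu(x+\cdot)$ are vaguely relatively compact. Let
$\lambda$ be their limit along some $x_j\to\infty$, with $x_j\in\Z$ in the
lattice case. Then $\sup_x\lambda[x,x+1]<\infty$. By Proposition \ref{prop:L}
and \eqref{Kk}, for each $u\in\R$,
\[
1=\lim_{j\to\infty}\int_\R K(x_j+y,x_j+u)\nu(x_j+dy)=\int_\R k(u-y)\lambda(dy).
\]
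Here large values of $|y|$ contribute little, uniformly in $j$, because of
\eqref{K}, \eqref{nu} and $\sum_{i\in\Z}\widehat k(i)<\infty$.

Thus $k*\lambda\equiv1$. For every smooth compactly supported $\psi$ we obtain
\[
0=\psi''*k*\lambda=\psi*F*\lambda-\psi*\lambda,
\]
so $F*\lambda=\lambda$. By Proposition \ref{prop:CD}, $\lambda$ is $c$ times the
Lebesgue or the counting measure. In the lattice case $k$ is linear between
consecutive integers, so $\sum_{i\in\Z}k(i)=\int_\R k(t)dt$. In both cases,
therefore, $1=(k*\lambda)(0)=cb/2$. All limit points coincide, and
$\nu(x+\cdot)$ converges vaguely to $2/b$ times the Lebesgue or the counting
measure. Since $H(dy)=g(y)\nu(dy)$ for large $y$, and $g(x+t)\sim g(x)$
uniformly for bounded $t$, the theorem follows.
\end{proof}

\end{document}
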